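\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rs}{{\restriction}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OCAT}{\mathsf{OCA}_{\mathrm T}}
\newcommand{\MAsl}{\mathsf{MA}_{\aleph_1}(\sigma\text{-linked})}
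\newcommand{\ZFC}{\mathsf{ZFC}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Exh}{Exh}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Reduced products modulo analytic P-ideals]{Trivial and nontrivial isomorphisms between reduced products modulo analytic P-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Bondt, Farah and Vignati proved from $\OCAT$ and $\MAsl$ that coordinate-respecting isomorphisms between reduced products of countable structures modulo $\Fin$ are trivial. They conjectured an extension to nonpathological analytic P-ideals. We settle this conjecture, assuming only $\OCAT$. Modulo any such ideal, a coordinate-respecting isomorphism forces the factors to be isomorphic, up to re-indexing and a negligible set. All such isomorphisms are trivial exactly when the submeasure of the ideal has a finitary stability property. Summable and density ideals have this property, by a worst-case agreement theorem for measures. Some nonpathological ideal does not, and it gives a $\ZFC$ counterexample to the full conjecture.
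\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider reduced products $\prod_n M_n/\cI$ of countable structures modulo an ideal $\cI$ on $\N$, and two questions about them.
\begin{enumerate}
\item Does the reduced product remember the ideal and the factors?
\item Is every isomorphism between two such reduced products \emph{trivial}, that is, obtained by re-indexing the factors and applying an isomorphism in each coordinate?
\end{enumerate}

The subject starts with $\cP(\N)/\Fin$, the reduced power of the two-element Boolean algebra. Shelah \cite{Sh} showed that consistently all of its automorphisms are trivial. Veli\v ckovi\'c \cite{Ve} derived this from Todor\v cevi\'c's Open Colouring Axiom $\OCAT$ together with Martin's Axiom. Farah \cite{AQ} extended the theory to $\cP(\N)/\cI$ for nonpathological analytic P-ideals $\cI$, and later reduced the hypothesis to $\OCAT+\MAsl$ \cite{Biba}. This class contains the summable ideals and the density ideals, such as the ideal $\cZ_0$ of sets of asymptotic density zero.

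De Bondt, Farah and Vignati \cite{DFV} moved from Boolean algebras to arbitrary countable structures. They isolated the \emph{coordinate-respecting} isomorphisms, and showed that for fields, linear orders, trees and sufficiently random graphs there are no others. Their main theorem \cite[Theorem~7]{DFV} says that under $\OCAT+\MAsl$ every coordinate-respecting isomorphism between reduced products modulo $\Fin$ is trivial. Since then, the theorem has been extended to metric spaces \cite{DV} and applied to unitary groups \cite{DT}, and the classes that recognize coordinates have been characterized \cite{FGT}. The lifting theorems in these papers all concern $\Fin$. In \cite[\S6.1]{DFV} it is conjectured that, for theories that recognize coordinates, the answer to the second question remains positive modulo all nonpathological analytic P-ideals. In \cite[Remark~5.5 and \S8]{DFV} it is conjectured that Martin's Axiom is unnecessary.

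We show that for these ideals the two questions have different answers. Call $\prod_nM_n/\cI$ and $\prod_nN_n/\cJ$ \emph{obviously isomorphic} if there is a bijection $f\colon B\to A$ such that $\N\setminus A\in\cI$, $\N\setminus B\in\cJ$, a set $S\subseteq A$ belongs to $\cI$ exactly when $f^{-1}[S]\in\cJ$, and $M_{f(n)}\cong N_n$ for all $n\in B$.

\begin{thm}\label{T.class}
Assume $\OCAT$, and let $\cI$ and $\cJ$ be nonpathological analytic P-ideals. Suppose that the countable structures $M_n,N_n$ are all fields, all linear orders, all trees, or all sufficiently random graphs. Then $\prod_nM_n/\cI$ and $\prod_nN_n/\cJ$ are isomorphic if and only if they are obviously isomorphic.
\end{thm}

\begin{thm}\label{T.triv}
In the situation of Theorem~\ref{T.class}, if $\cI$ is a summable ideal or a density ideal, then every isomorphism between the two reduced products is trivial. For fields, and for copies of the Rado graph, this holds with no further assumption on $\cI$.
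\end{thm}

For linear orders and trees the further assumption cannot be dropped, so the conjecture fails.

\begin{thm}\label{T.counter}
There is, in $\ZFC$, a nonpathological analytic P-ideal $\cI$ such that $(\Q,\leq)^\N/\cI$ has a nontrivial automorphism, and so does a reduced product of finite trees modulo $\cI$.
\end{thm}

Our main result locates the dividing line. Every analytic P-ideal has the form $\Exh(\varphi)$ for a submeasure $\varphi$. We call $\varphi$ \emph{Ulam-stable} if maps between finite products that almost respect coordinates, as measured by $\varphi$, are uniformly close to product maps (Definition~\ref{D.stable}). A structure \emph{has generic points} if, given finitely many of its automorphisms different from the identity, some point is moved by all of them.

\begin{thm}\label{T.main}
Assume $\OCAT$. Let $\cI=\Exh(\varphi)$ and $\cJ$ be nonpathological analytic P-ideals, and let $\Phi\colon\prod_nM_n/\cI\to\prod_nN_n/\cJ$ be a coordinate-respecting isomorphism between reduced products of countable structures.
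\begin{enumerate}
\item\label{M1} If the language is finite, the reduced products are obviously isomorphic.
\item\label{M2} The graph of $\Phi$, viewed as a subset of $\prod_nM_n\times\prod_nN_n$, is Borel.
\item\label{M3} If $\varphi$ is Ulam-stable, then $\Phi$ is trivial.
\item\label{M4} If the language is finite and each $M_n$ has generic points, then $\Phi$ is trivial.
\end{enumerate}
Conversely, if $\varphi$ is not Ulam-stable, then $(\Q,\leq)^\N/\cI$ has a nontrivial coordinate-respecting automorphism.
\end{thm}

For $\cI=\cJ=\Fin$, part \eqref{M3} is the main theorem of \cite{DFV} without Martin's Axiom. What is new for other ideals is that a small defect is no longer a zero defect, and one has to solve a problem in finite combinatorics.

\begin{thm}\label{T.agree}
Let $\mu$ be a measure on a finite set $X$, and let $M_n,N_n$, for $n\in X$, be nonempty countable sets. Suppose that $F\colon\prod_nM_n\to\prod_nN_n$ satisfies
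\[
\mu\{n\mid a_n=b_n\text{ and }F(a)_n\neq F(b)_n\}\leq\eps\quad\text{for all }a,b.
\]
Then there are $h_n\colon M_n\to N_n$ such that $\mu\{n\mid F(a)_n\neq h_n(a_n)\}\leq4000\,\eps$ for all $a$.
\end{thm}

The point is that the constant is independent of the sets $M_n$. Agreement theorems in complexity theory, such as those of \cite{DS,DFH}, describe $F(a)$ for most inputs $a$, whereas we need every input. Theorem~\ref{T.agree} fails for a maximum of measures (Proposition~\ref{P.unstable}), and this is the source of Theorem~\ref{T.counter}.

\subsubsection*{Structure of the paper}
Definitions are in \S\ref{S.prelim}, and Theorem~\ref{T.agree} is proved in \S\ref{S.agree}. In \S\ref{S.OCA} we derive two uniformization principles from $\OCAT$. They are applied to Boolean algebras in \S\ref{S.BA}, and to general structures in \S\ref{S.proof}, where parts \eqref{M1}--\eqref{M4} of Theorem~\ref{T.main} are proved. The converse part and Theorems~\ref{T.class}--\ref{T.counter} are proved in \S\ref{S.app}.

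\section{Submeasures and coordinate-respecting functions}\label{S.prelim}

Ideals on $\N$ include $\Fin$. Countable sets may be finite. Structures have at least two elements, and relation symbols have nonempty interpretations. The last convention is also made in \cite{FGT}; without it, a reduced product can forget a relation entirely.

A \emph{submeasure} on a countable set is a monotone, subadditive function $\varphi$ from its subsets to $[0,\infty]$ that vanishes on $\emptyset$ and is finite on singletons. All our submeasures are lower semicontinuous: $\varphi(A)$ is the supremum of the values on finite subsets of $A$. They are therefore countably subadditive. A \emph{measure} is an additive submeasure. By Solecki's theorem \cite{So}, the analytic P-ideals are the ideals
\[
\Exh(\varphi)=\{A\subseteq\N\mid\lim_m\varphi(A\setminus m)=0\}.
\]
A submeasure is \emph{nonpathological} if it is the supremum of the measures below it. An analytic P-ideal is nonpathological if it equals $\Exh(\varphi)$ for such a $\varphi$. \emph{Summable ideals} arise when $\varphi$ is a measure, and \emph{density ideals} when $\varphi$ is a supremum of measures with pairwise disjoint finite supports.

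A \emph{partition} will always be a partition of $\N$ into finite intervals, called its \emph{blocks}. Limits along a partition are taken as the block moves to infinity. We have $A\notin\Exh(\varphi)$ exactly when there are $\delta>0$ and finite subsets $s_0<s_1<\cdots$ of $A$ with $\varphi(s_i)>\delta$. Hence
\begin{equation}\label{eq.blocks}
A\in\Exh(\varphi)\iff\lim_{I\in P}\varphi(A\cap I)=0\text{ for every partition }P.
\end{equation}

For $X\subseteq\N$ write $M_X=\prod_{n\in X}M_n$, and for $a,b\in M_X$ write $[a\neq b]=\{n\in X\mid a_n\neq b_n\}$. A \emph{product map} $h\colon M_X\to N_X$ is one of the form $h(a)=(h_n(a_n))_n$. For $F,G\colon M_X\to N_X$ let
\begin{gather*}
\Diff_F(a,b)=[F(a)\neq F(b)]\setminus[a\neq b],\\
\df_\varphi(F)=\sup_{a,b}\varphi(\Diff_F(a,b)),\qquad
\dist_\varphi(F,G)=\sup_a\varphi[F(a)\neq G(a)].
\end{gather*}

\begin{definition}\label{D.stable}
A submeasure $\varphi$ on $\N$ is \emph{Ulam-stable} if for every $\eps>0$ there are $\delta>0$ and $m$ with the following property. Whenever $X\subseteq\N\setminus m$ is finite, the sets $M_n,N_n$ are finite and nonempty, and $F\colon M_X\to N_X$ has $\df_\varphi(F)\leq\delta$, some product map $h$ satisfies $\dist_\varphi(F,h)\leq\eps$.
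\end{definition}

\begin{lemma}\label{L.compact}
Let $X$ be finite, let $M_n,N_n$ be countable, and let $F\colon M_X\to N_X$. If the restriction of $F$ to each product of finite subsets of the $M_n$ is within $\dist_\varphi$-distance $\eps$ of a product map, then so is $F$.
\end{lemma}

\begin{proof}
Exhaust each $M_n$ by an increasing sequence of finite sets, and let $h^i$ be the corresponding product maps. Fix a nonprincipal ultrafilter on $\N$. Let $h_n(u)=v$ if $h^i_n(u)=v$ for ultrafilter-many $i$, and let $h_n(u)$ be arbitrary if there is no such $v$. For each $a$, the finite set $[F(a)\neq h(a)]$ is included in $[F(a)\neq h^i(a)]$ for ultrafilter-many $i$.
\end{proof}

The next definitions are those of \cite[\S2]{DFV}. We use the same letter for a sequence and its class, and write $a=_Sb$ if $S\cap[a\neq b]$ belongs to the ideal. A function $\Phi\colon\prod_nM_n/\cI\to\prod_nN_n/\cJ$ is \emph{coordinate-respecting} if there is an isomorphism $\alpha\colon\cP(\N)/\cI\to\cP(\N)/\cJ$ such that $a=_Sb$ implies $\Phi(a)=_{\alpha(S)}\Phi(b)$. It is of \emph{product form} if a product map lifts it, and of \emph{twisted product form} if it has a lifting $a\mapsto(h_n(a_{f(n)}))_n$ with $f\colon\N\to\N$. An isomorphism is \emph{trivial} if it has a lifting of the latter kind such that, for every finite sublanguage, $h_n$ is a homomorphism of the reducts for $\cJ$-almost all $n$. In our positive results these $h_n$ will be isomorphisms.

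We call $\Phi$ \emph{coordinate-fixing} if $\cI=\cJ$ and $\alpha$ is the identity. For any lifting $\Phi_*$, this is equivalent to $\Diff_{\Phi_*}(a,b)\in\cI$ for all $a,b$.

\begin{lemma}\label{L.iso}
Let $\Phi$ be a coordinate-fixing isomorphism modulo $\cI$, in a finite language. Let $\cZ\supseteq\cI$ be a possibly improper ideal, and let $h$ be a product map with $[\Phi_*(a)\neq h(a)]\in\cZ$ for all $a$. Then $\{n\mid h_n\text{ is not an isomorphism}\}\in\cZ$.
\end{lemma}

\begin{proof}
First, $\Phi(a)=_S\Phi(b)$ implies $a=_Sb$. Indeed, if $c$ agrees with $a$ on $S$ and with $b$ off $S$, then $\Phi(c)=\Phi(b)$, and so $c=b$ modulo $\cI$.

There are finitely many ways in which $h_n$ can fail to be an isomorphism. Fix one of them, and let $S$ be the set of $n$ at which it occurs.

If the failure is of injectivity, choose witnesses $a_n\neq b_n$ for $n\in S$. Then $\Phi(a)=_{S\setminus Z}\Phi(b)$ for some $Z\in\cZ$, and so $S\setminus Z\in\cI$. If it is of surjectivity, choose $b_n$ outside the range of $h_n$ for $n\in S$, and compare $b$ with $h(a)$, where $\Phi(a)=b$. If $h_n$ fails to preserve a function symbol or a relation $R$, choose witnessing tuples on $S$ (and, in the case of $R$, tuples in $R$ off $S$), and use the fact that $\Phi$ is a homomorphism. In each case $S\in\cZ$.

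Finally, suppose that $\bar a_n\notin R$ and $h_n(\bar a_n)\in R$ for $n\in S$. Let $\bar b$ agree with $h(\bar a)$ on $S$ and lie in $R$ off $S$. Then $\Phi^{-1}(\bar b)$ satisfies $R$, and $\bar a=_{S\setminus Z}\Phi^{-1}(\bar b)$ for some $Z\in\cZ$. Again $S\setminus Z\in\cI$.
\end{proof}

We shall also use Kat\v etov's lemma \cite{Ka}: for every $g\colon\N\to\N$, the set $\{n\mid g(n)\neq n\}$ is the union of three sets $S$ satisfying $g[S]\cap S=\emptyset$.

\section{An agreement theorem for measures}\label{S.agree}

In this section we prove Theorem~\ref{T.agree}. By Lemma~\ref{L.compact} we may assume that all $M_n$ and $N_n$ are finite. Let
\[
\Gamma=\{(a_n,F(a)_n)_{n\in X}\mid a\in M_X\}
\]
be the graph of $F$. For a probability distribution $\pi$ on $\Gamma$, let $\pi_n$ be its marginal on $M_n\times N_n$. For a measure $\nu$ on $M_n\times N_n$ and $U\subseteq M_n$, define the \emph{conflict}
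\[
c(\nu,U)=\min_{g\colon M_n\to N_n}\nu\{(u,v)\mid u\in U,\ v\neq g(u)\}
=\sum_{u\in U}\Bigl(\sum_v\nu(u,v)-\max_v\nu(u,v)\Bigr).
\]
It is additive in $U$, and monotone and positively homogeneous in $\nu$. It is also $1$-Lipschitz for the total variation distance $\|\nu-\nu'\|=\max_E|\nu(E)-\nu'(E)|$.

By duality, it will suffice to bound the total conflict of every $\pi$. The idea is to concentrate the conflict at a coordinate $n$ on a single point of $M_n$, where the hypothesis detects it. We can halve the number of relevant points at a cost of $O(\eps)$, and a second minimax argument prevents these costs from accumulating.

\begin{lemma}\label{L.mix}
Let $z^1,\dots,z^r$ be random elements of $\Gamma$, and let $i(n)\in\{1,\dots,r\}$, for $n\in X$, be random indices on the same probability space. Let $\nu_n$ be the law of $z_n^{i(n)}$. Then some distribution $\tau$ on $\Gamma$ satisfies $\sum_n\mu(n)\|\tau_n-\nu_n\|\leq r\eps$.
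\end{lemma}

\begin{proof}
Write $z^i=(a^i,F(a^i))$. Let $a_n=a_n^{i(n)}$, and let $\tau$ be the law of $z=(a,F(a))$. The set of $n$ with $z_n\neq z_n^{i(n)}$ is included in $\bigcup_i\Diff_F(a,a^i)$, so it has measure at most $r\eps$. Take expectations.
\end{proof}

\begin{lemma}\label{L.boost}
Let $\nu$ be a probability distribution on $M_n\times N_n$ with $c(\nu,U)\geq\gamma$. Using auxiliary randomness, one can select one of $r$ independent samples from $\nu$ so that its law $\nu'$ satisfies $c(\nu',U)\geq\frac12(1-e^{-r\gamma})$.
\end{lemma}

\begin{proof}
We may assume $\gamma>0$. Restrict $\nu$ to $U\times N_n$. For each $u\in U$, take a largest atom $(u,v)$ over $u$, and if its mass exceeds the sum of the other masses over $u$, lower it to that sum. The resulting measure $\nu^0\leq\nu$ has total mass $m\geq\gamma$. No atom carries more than half of the mass over its first coordinate, so $c(\nu^0,U)\geq m/2$.

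Accept each sample $w$ independently with probability $\nu^0(w)/\nu(w)$. Select the first accepted sample, or the first sample if none is accepted. Then $\nu'\geq(1-(1-m)^r)\nu^0/m$, and the estimate follows.
\end{proof}

We shall use the inequality $\frac12(1-e^{-2})>\frac5{12}=\frac14+\frac16$. For a distribution $\pi$ on $\Gamma$ put
\[
\ell_\pi(n)=\min\{|U|\mid U\subseteq M_n,\ c(\pi_n,U)\geq\tfrac14\},\qquad\min\emptyset=\infty,
\]
and let $\Lambda$ be the finite set of all functions $\ell_\pi$.

\begin{lemma}\label{L.halve}
\begin{enumerate}
\item\label{H1} Every $\ell\in\Lambda$ satisfies $\mu\{n\mid\ell(n)=1\}\leq16\eps$.
\item\label{H2} For $\ell^0,\ell^1,\ell^2\in\Lambda$ there is $\ell\in\Lambda$ such that $\ell\leq\lceil\frac12\min(\ell^0,\ell^1,\ell^2)\rceil$ outside a set of measure at most $288\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{H1} Let $\ell=\ell_\pi$, and let $(a,F(a))$ and $(b,F(b))$ be independent samples from $\pi$. If $c(\pi_n,\{u\})\geq\frac14$, then $n\in\Diff_F(a,b)$ with probability at least
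\[
\sum_v\pi_n(u,v)\sum_{v'\neq v}\pi_n(u,v')\geq c(\pi_n,\{u\})^2\geq\tfrac1{16}.
\]
Now sum over $n$ with weights $\mu(n)$.

\eqref{H2} Write $\ell^j=\ell_{\pi^j}$, and take $16$ independent samples from each $\pi^j$. Suppose that $\min_j\ell^j(n)$ is finite, and is witnessed by $j$ and $U$. By additivity there is $U_n\subseteq U$ of size at most $\lceil|U|/2\rceil$ with $c(\pi^j_n,U_n)\geq\frac18$. At coordinate $n$, select among the samples from $\pi^j$ as in Lemma~\ref{L.boost}. The resulting law $\nu_n$ has $c(\nu_n,U_n)>\frac5{12}$. At the other coordinates select any sample.

Lemma~\ref{L.mix} gives $\tau$ with $\sum_n\mu(n)\|\tau_n-\nu_n\|\leq48\eps$. Outside a set of measure at most $288\eps$ we have $\|\tau_n-\nu_n\|\leq\frac16$, and so $c(\tau_n,U_n)\geq\frac14$ whenever $U_n$ is defined. Take $\ell=\ell_\tau$.
\end{proof}

The distribution $\lambda$ in the next proof is a \emph{maximal lottery}, in the sense of social choice theory \cite{Fi}.

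\begin{lemma}\label{L.lottery}
For every $\ell^0\in\Lambda$, the set $T=\{n\mid\ell^0(n)<\infty\}$ has measure at most $1824\eps$.
\end{lemma}

\begin{proof}
Let $w(\ell,\ell')=\sum_n\mu(n)\sgn(\ell'(n)-\ell(n))$, where $\sgn(\infty-\infty)=0$. This payoff is antisymmetric. By the minimax theorem there is a distribution $\lambda$ on $\Lambda$ such that $\E_{\ell'\sim\lambda}\,w(\ell,\ell')\leq0$ for every $\ell\in\Lambda$.

Let $\ell^1,\ell^2,\ell^3$ be independent with law $\lambda$, and put $m=\lceil\frac12\min(\ell^0,\ell^1,\ell^2)\rceil$. Lemma~\ref{L.halve}\eqref{H2} gives $\ell\in\Lambda$, depending only on $\ell^1$ and $\ell^2$, with $w(m,\ell^3)\leq w(\ell,\ell^3)+576\eps$. Therefore
\[
\E\,w(m,\ell^3)\leq576\eps.
\]

We now bound the left-hand side from below. For every $n$ we have $m(n)\leq\ell^1(n)$, so $\E\sgn(\ell^3(n)-m(n))\geq0$ by symmetry. If $n\in T$, then $m(n)$ is finite, and $m(n)<\ell^3(n)$ unless $\ell^3(n)=1$ or $\ell^3(n)<\min(\ell^1(n),\ell^2(n))$. The last event has probability at most $\frac13$, again by symmetry. So for $n\in T$,
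\[
\E\sgn(\ell^3(n)-m(n))\geq\tfrac13-2\Pr(\ell^3(n)=1).
\]
Summing over $n$ and using Lemma~\ref{L.halve}\eqref{H1}, we obtain $\frac13\mu(T)-32\eps\leq576\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.agree}]
Let $L$ be the maximum of $\sum_n\mu(n)c(\pi_n,M_n)$ over all distributions $\pi$ on $\Gamma$, and fix a maximizing $\pi$. Put $\gamma_n=c(\pi_n,M_n)$ and $T=\{n\mid\gamma_n\geq\frac14\}$. Lemma~\ref{L.lottery} gives $\mu(T)\leq1824\eps$.

Take $8$ independent samples from $\pi$. For $n\in T$ select the first, and for $n\notin T$ select as in Lemma~\ref{L.boost}, with $U=M_n$. By concavity, $\frac12(1-e^{-8\gamma})\geq\frac53\gamma$ for $0\leq\gamma\leq\frac14$. Lemma~\ref{L.mix} and the maximality of $\pi$ give
\[
L\geq L+\tfrac23\sum_{n\notin T}\mu(n)\gamma_n-8\eps.
\]
Hence $L\leq\mu(T)+12\eps\leq1836\eps$.

By the definition of conflict, $L=\max_\pi\min_g\E_{a\sim\pi}\,\mu[F(a)\neq g(a)]$, where $g$ ranges over product maps. The minimax theorem gives a random product map $g$ with $\E\,\mu[F(a)\neq g(a)]\leq L$ for every $a$. Let $h_n(u)$ be a most likely value of $g_n(u)$. If $F(a)_n\neq h_n(a_n)$, then $F(a)_n\neq g_n(a_n)$ with probability at least $\frac12$. Thus $\dist_\mu(F,h)\leq2L\leq4000\eps$.
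\end{proof}

From now on, $C=4000$.

\begin{corollary}\label{C.stable}
A supremum $\varphi=\sup_i\mu_i$ of measures with pairwise disjoint supports is Ulam-stable.
\end{corollary}

\begin{proof}
Let $F\colon M_X\to N_X$ have $\df_\varphi(F)\leq\delta$, and fix $o\in M_X$. Put $X_i=X\cap\supp\mu_i$. Define $F_i\colon M_{X_i}\to N_{X_i}$ by extending the argument by $o$, applying $F$, and restricting to $X_i$. Then $\df_{\mu_i}(F_i)\leq\delta$, and $F_i(a\rs X_i)$ differs from $F(a)\rs X_i$ on a set of $\mu_i$-measure at most $\delta$. Applying Theorem~\ref{T.agree} to each $F_i$ gives a product map $h$ with $\dist_\varphi(F,h)\leq(C+1)\delta$.
\end{proof}

\section{Two uniformization principles}\label{S.OCA}

For distinct $x,y\in2^\N$ let $x\wedge y$ be their longest common initial segment. We use $\OCAT$ through two consequences. The first is $\mathfrak b>\aleph_1$ \cite{To}. The second is the following principle, called $\mathsf{OCA}^\#$ in \cite{DFV}, whose proof there builds on \cite{Mo}.

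\begin{theorem}[{\cite[Theorem~3.3]{DFV}}]\label{T.sharp}
Assume $\OCAT$. Let $X$ be separable and metrizable. For $j\in\N$ let $\cV_j$ be a countable family of symmetric open subsets of $X^2$ disjoint from the diagonal, with $\bigcup\cV_j\supseteq\bigcup\cV_{j+1}$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $X=\bigcup_jX_j$, where $X_j^2$ is disjoint from $\bigcup\cV_j$ for each $j$.
\item[(b)] There are an uncountable $Z\subseteq2^\N$, a map $e\colon Z\to X$, and sets $V_t\in\cV_{|t|}$, such that $(e(x),e(y))\in V_{x\wedge y}$ for all distinct $x,y\in Z$.
\end{enumerate}
\end{theorem}

We note that if $Z\subseteq2^\N$ is uncountable and $j\colon Z\to\N$, then
\begin{equation}\label{eq.pigeon}
j(x)=j(y)\leq|x\wedge y|\quad\text{for some distinct }x,y\in Z.
\end{equation}

\subsection{Uniformization of partial selectors}
Call a hereditary family $\cK\subseteq\cP(\N)$ \emph{rich} if, whenever $H_t$, for $t\in2^{<\N}$, are pairwise disjoint nonempty finite sets, there is $x\in2^\N$ with $\bigcup_iH_{x\rs i}\in\cK$. In the terminology of \cite{DFV,Biba}, $\cK$ meets every perfect tree-like almost disjoint family. In particular, every infinite sequence of disjoint finite sets has an infinite subsequence whose union is in $\cK$.

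A \emph{partial selector} for sets $X_k$ is an element $a$ of $\prod_{k\in\dom a}X_k$, where $\dom a\subseteq\N$. Let $E(a,b)=\{k\in\dom a\cap\dom b\mid a_k=b_k\}$. Statements about limits along a finite set are regarded as true.

The proof of the next lemma rearranges two arguments of \cite{DFV}: the disjointification in their Proposition~3.7, and the maximality argument in their Proposition~5.6 (``Biba's trick'' of \cite{Biba}). A closely related statement is proved in \cite{DV} from $\OCAT+\MAsl$.

\begin{lemma}\label{L.U1}
Assume $\OCAT$. Let $X_k$ be nonempty countable sets and let $(Y_k,d_k)$ be countable pseudometric spaces. Let $\cS$ be a family of partial selectors for $(X_k)$, closed under restrictions, such that $\{A\mid c\rs A\in\cS\}$ is rich for every $c\in\prod_kX_k$. Suppose that $G(a)\in\prod_{k\in\dom a}Y_k$, for $a\in\cS$, satisfy
\[
\lim_{k\in E(a,b)}d_k(G(a)_k,G(b)_k)=0\quad\text{for all }a,b\in\cS.
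\]
Then there are $g_k\colon X_k\to Y_k$ with $\lim_{k\in\dom a}d_k(G(a)_k,g_k(a_k))=0$ for all $a\in\cS$.
\end{lemma}

\begin{proof}
View $\cS$ as a subset of the Polish space $\Sigma=\prod_k(X_k\cup\{*\})$, where $*$ means undefined. Baire category refers to $\Sigma$.

\begin{claim}
$\cS$ is nonmeager.
\end{claim}

\begin{proof}
Let $O_i\subseteq\Sigma$ be dense and open. List $2^{<\N}$ so that each node comes after its predecessors. Following this list, choose consecutive nonempty intervals $H_t$ and $\sigma_t\in\prod_{k\in H_t}(X_k\cup\{*\})$ with this property: $O_{|t|}$ contains every point that extends $\sigma_s$ for all $s\subseteq t$ and equals $*$ at all other coordinates below $H_t$. Let $c\in\prod_kX_k$ agree with the $\sigma_t$ wherever they differ from $*$. For some $x$, the restriction of $c$ to $\bigcup_iH_{x\rs i}$ is in $\cS$. Its further restriction $\bigcup_i\sigma_{x\rs i}$ lies in $\cS\cap\bigcap_iO_i$.
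\end{proof}

Fix $\eps>0$ and let $D(a,b)=\{k\in E(a,b)\mid d_k(G(a)_k,G(b)_k)>\eps\}$.

\begin{claim}
There is a nonmeager $W\subseteq\cS$ such that $|D(a,b)|$ is bounded for $a,b\in W$.
\end{claim}

\begin{proof}
Topologize $\cS$ by identifying $a$ with $(a,G(a))$, all factors being discrete. Let $\cV_j$ consist of the open sets
\[
V(K,u)=\{(a,b)\mid a\text{ and }b\text{ extend }u,\ K\subseteq D(a,b)\},
\]
where $|K|=j+4^{j+1}$ and $u\in\prod_{k\in K}X_k$. Alternative (a) of Theorem~\ref{T.sharp} gives the claim, since $\cS$ is nonmeager.

Suppose that (b) holds, with $V_t=V(K_t,u_t)$. At nodes $t$ that are not of the form $x\wedge y$, choose $K_t$ of the same size and $u_t$ arbitrarily. Level by level, choose pairwise disjoint sets $K'_t\subseteq K_t\setminus|t|$ of size $2^{|t|}$. This is possible because levels $0,\dots,j$ use fewer than $4^{j+1}$ points. Enumerate $K_t'$ as $k(t,s)$, for $s\in2^{|t|}$, and let $H_s=\{k(t,s)\mid|t|=|s|\}$. Let $c\in\prod_kX_k$ agree with $u_t$ on $K'_t$ for every $t$. For some $w\in2^\N$, the selector $b=c\rs\bigcup_iH_{w\rs i}$ is in $\cS$.

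For $x\in Z$ choose $j(x)$ such that $d_k(G(e(x))_k,G(b)_k)\leq\eps/2$ for all $k\geq j(x)$ in $E(e(x),b)$. Take $x,y$ as in \eqref{eq.pigeon}, and let $t=x\wedge y$ and $k=k(t,w\rs|t|)$. Then $k\geq j(x)=j(y)$, and $e(x)$, $e(y)$ and $b$ agree at $k$. The triangle inequality contradicts $k\in D(e(x),e(y))$.
\end{proof}

Choose a set $K$ of maximal size for which there are nonmeager $W',W''\subseteq W$ with $K\subseteq D(a,b)$ for all $a\in W'$ and $b\in W''$. The set $W''$ is nowhere meager in some basic open set. So there is $m$, above all elements of $K$, such that for all $k\geq m$ and $u\in X_k$ we can choose $g_k^\eps(u)\in Y_k$ making
\[
\{b\in W''\mid b_k=u,\ G(b)_k=g^\eps_k(u)\}
\]
nonmeager. By maximality, $\{a\in W'\mid a_k=u,\ G(a)_k=y\}$ is meager whenever $d_k(y,g^\eps_k(u))>\eps$. After removing countably many such sets from $W'$, we have a nonmeager $W^*$ such that $d_k(G(b)_k,g^\eps_k(b_k))\leq\eps$ for all $b\in W^*$ and $k\in\dom b\setminus m$.

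Given $a\in\cS$ and an infinite subset of $\dom a$, comeager many $b$ agree with $a$ at infinitely many points of that subset, and hence so does some $b\in W^*$. Comparing $G(a)$ with $G(b)$, we conclude that
\[
\limsup_{k\in\dom a}d_k(G(a)_k,g_k^\eps(a_k))\leq\eps\quad\text{for all }a\in\cS.
\]

Write $g^i$ for the functions obtained from $\eps=2^{-i}$. There is $m_i$ such that $d_k(g^i_k(u),g^{i+1}_k(u))\leq2^{1-i}$ for all $k\geq m_i$ and $u\in X_k$. Otherwise, infinitely many counterexamples would form an element of $\cS$, contradicting the last display. Take the $m_i$ increasing, and let $g_k=g_k^i$ for $m_i\leq k<m_{i+1}$. Then $g_k$ is within $2^{2-i}$ of $g^i_k$ for all $k\geq m_i$, so the $g_k$ are as required.
\end{proof}

\subsection{Uniformization along partitions}
Lemma~\ref{L.U1} will deal with one partition at a time. We then glue over all partitions, following the general plan of Farah's work on the Calkin algebra \cite{Calkin}.

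Let $D$ be a countable set in which every $d$ has a finite nonempty \emph{support} $\supp d\subseteq\N$, and let $\psi$ be a submeasure on $D$. For $S\subseteq\N$ and $y,y'\colon D\to\N$ define
\[
\rho_S(y,y')=\psi\{d\in D\mid\supp d\subseteq S,\ y(d)\neq y'(d)\}.
\]
This satisfies the triangle inequality, is monotone in $S$, and is lower semicontinuous in $(y,y')$. Write $P\wedge Q$ for the coarsest common refinement of partitions $P$ and $Q$.

\begin{lemma}\label{L.U2}
Assume $\OCAT$. Suppose that a function $y^P\colon D\to\N$ is given for each partition $P$, and that $\lim_{S\in P\wedge Q}\rho_S(y^P,y^Q)=0$ for all $P,Q$. Then there is $y\colon D\to\N$ such that $\lim_{I\in P}\rho_I(y,y^P)=0$ for every $P$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and topologize the set of partitions by identifying $P$ with $(P,y^P)$. Let $\cV_j$ consist of the single open set of all $(P,Q)$ such that $\rho_{S\setminus j}(y^P,y^Q)>\eps$ for some $S\in P\wedge Q$.

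Suppose that alternative (b) of Theorem~\ref{T.sharp} holds. We may assume $|Z|=\aleph_1$, and we write $P_x=e(x)$. Since $\mathfrak b>\aleph_1$, there is a partition $R$ such that, for each $x$, all but finitely many blocks of $P_x$ lie in a union of two consecutive blocks of $R$. Let $R^0,R^1$ be the two partitions obtained by merging blocks of $R$ in pairs. Choose $j(x)$ so large that:
\begin{itemize}
\item each block of $P_x$ meeting $[j(x),\infty)$ lies in a block of $R^0$ or $R^1$;
\item $\rho_S(y^{P_x},y^{R^i})\leq\eps/2$ for $i=0,1$ and each $S\in P_x\wedge R^i$ meeting $[j(x),\infty)$.
\end{itemize}
Take $x,x'$ as in \eqref{eq.pigeon}. A block of $P_x\wedge P_{x'}$ that meets $[j(x),\infty)$ lies in a block of some $R^i$. On it, $y^{P_x}$ and $y^{P_{x'}}$ are therefore within $\eps$ of each other. This contradicts (b).

So (a) holds, and the partitions are covered by classes $\cC_j$ with $\cC_j^2\cap\bigcup\cV_j=\emptyset$. Some class $\cC=\cC_j$ has the following property.
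\begin{enumerate}
\item[$(*)$] For every sequence of disjoint finite intervals there is $P\in\cC$ such that infinitely many of the intervals are included in blocks of $P$.
\end{enumerate}
Otherwise, fix a counterexample for each class. A partition that has infinitely many members of each counterexample among its blocks then belongs to no class.

By $(*)$ there is $m\geq j$ such that, for every $i>m$, the interval $[m,i)$ lies in a block of some $P_i\in\cC$. Indeed, if there were no such $m$, we could choose infinitely many disjoint intervals none of which lies in a block of a member of $\cC$. Let $y_\eps$ be the pointwise limit of $y^{P_i}$ along a nonprincipal ultrafilter, with value $0$ where the limit does not exist.

If $P\in\cC$ and $I\in P$ lies above $m$, then $\rho_I(y^P,y^{P_i})\leq\eps$ for all large $i$. By lower semicontinuity of $\psi$, we get $\rho_I(y^P,y_\eps)\leq\eps$. Now let $Q$ be any partition. By $(*)$, any infinite set of its blocks has an infinite subset consisting of blocks of $P\wedge Q$ for some $P\in\cC$. The hypothesis of the lemma therefore gives
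\begin{equation}\label{eq.yeps}
\limsup_{I\in Q}\rho_I(y^Q,y_\eps)\leq\eps\quad\text{for every }Q.
\end{equation}

Write $y_k$ for the function obtained from $\eps=2^{-k}$. There is $m_k$ such that $\rho_{[m_k,\infty)}(y_k,y_{k+1})\leq2^{1-k}$. Otherwise there would be infinitely many disjoint finite intervals $I$ with $\rho_I(y_k,y_{k+1})>2^{1-k}$, and a partition having them as blocks would violate \eqref{eq.yeps}. Take the $m_k$ increasing, and let $y(d)=y_k(d)$ when $m_k\leq\min\supp d<m_{k+1}$. Countable subadditivity gives $\rho_{[m_k,\infty)}(y,y_k)\leq2^{2-k}$. By \eqref{eq.yeps}, $y$ is as required.
\end{proof}

\section{Isomorphisms between the Boolean algebras}\label{S.BA}

Under $\OCAT+\MAsl$ the following is due to Farah \cite[Theorem~1]{Biba}. We need it under $\OCAT$ alone.

\begin{proposition}\label{P.alpha}
Assume $\OCAT$. Let $\cI,\cJ$ be nonpathological analytic P-ideals and let $\alpha\colon\cP(\N)/\cI\to\cP(\N)/\cJ$ be an isomorphism. Then there is a bijection $f\colon B\to A$, with $\N\setminus B\in\cJ$ and $\N\setminus A\in\cI$, such that $S\mapsto f^{-1}[S]$ lifts $\alpha$.
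\end{proposition}

We quote two results of Farah. In both, $\cJ$ is an analytic P-ideal and $\theta\colon\cP(\N)\to\cP(\N)/\cJ$ is a homomorphism that vanishes on $\Fin$.
\begin{enumerate}
\item[(F1)] Under $\OCAT$, the ideal of all $A$ such that $\theta\rs\cP(A)$ has a continuous lifting is rich \cite[\S3]{Biba}. This is the local step of Farah's lifting theorem, and it does not use Martin's Axiom; compare \cite[Lemma~6.5]{FGVV}.
\item[(F2)] If $\cJ$ is nonpathological and $\theta\rs\cP(A)$ has a continuous lifting, then it has a lifting $S\mapsto f_A^{-1}[S]$, for some partial function $f_A$ from $\N$ to $A$ \cite[Theorem~1.9.1]{AQ}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{P.alpha}]
Let $\cJ=\Exh(\chi)$ with $\chi$ nonpathological. Let $\cK$ be the rich ideal given by (F1) for $\theta(S)=\alpha([S])$, and for $A\in\cK$ fix $f_A$ as in (F2). The fibres of $f_A$ belong to the P-ideal $\cJ$. After removing a set in $\cJ$ from its domain, we may therefore assume that $f_A$ is finite-to-one. Let $y_A$ be the characteristic function of the graph of $f_A$.

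\begin{claim}\label{C.coh}
For $A,B\in\cK$, the set $E_{A,B}=\{m\mid(\exists n\in A\cap B)\ y_A(m,n)\neq y_B(m,n)\}$ belongs to $\cJ$.
\end{claim}

\begin{proof}
We have $f_A^{-1}[S]\triangle f_B^{-1}[S]\in\cJ$ for all $S\subseteq A\cap B$. Taking $S=A\cap B$, we see that it suffices to consider the set of $m$ for which $f_A(m)$ and $f_B(m)$ are distinct points of $A\cap B$. Suppose that this set is not in $\cJ$. Then it has finite subsets $s_0<s_1<\cdots$, with measures $\mu_i\leq\chi$, such that $\mu_i(s_i)>\delta>0$ and the sets $t_i=f_A[s_i]\cup f_B[s_i]$ are pairwise disjoint. For $m\in s_i$, a uniformly random subset of $t_i$ contains exactly one of $f_A(m),f_B(m)$ with probability $\frac12$. So some $S_i\subseteq t_i$ does this for a set of $m\in s_i$ of $\mu_i$-measure greater than $\delta/2$. The set $S=\bigcup_iS_i$ gives a contradiction.
\end{proof}

Let $D=\N^2$ and $\supp(m,n)=\{m,n\}$. Let $\psi$ assign to a subset of $D$ the $\chi$-submeasure of its projection to the first coordinate. Define $\rho_S$ as in \S\ref{S.OCA}, and let $\rho^A_S$ be defined in the same way but using only the pairs $(m,n)$ with $n\in A$.

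Fix a partition $P=(I_k)$. Apply Lemma~\ref{L.U1} with each $X_k$ a singleton, so that partial selectors are sets $K\subseteq\N$. Let $\cS$ consist of those $K$ for which $A_K=\bigcup_{k\in K}I_k$ is in $\cK$. Let $Y_k=2^{I_k\times I_k}$, with the pseudometric $\rho_{I_k}$, and let $G(K)_k=y_{A_K}\rs I_k\times I_k$. The family $\cS$ is rich, and Claim~\ref{C.coh} gives the remaining hypothesis. We obtain $y^P\colon D\to2$ with $\lim_{k\in K}\rho_{I_k}(y^P,y_{A_K})=0$ for every $K\in\cS$. Every infinite set of indices has an infinite subset in $\cS$, so Claim~\ref{C.coh} yields
\begin{equation}\label{eq.yP}
\lim_{I\in P}\rho^A_I(y^P,y_A)=0\quad\text{for all }A\in\cK.
\end{equation}

Any infinite set of blocks of $P\wedge Q$ has an infinite subset whose union $A$ is in $\cK$. Comparing $y^P$ and $y^Q$ with $y_A$ shows that the hypothesis of Lemma~\ref{L.U2} holds. We obtain a single $y$ such that \eqref{eq.yP} holds, for every $P$, with $y$ in place of $y^P$. Let $f(m)$ be the largest $n$ with $y(m,n)=1$, or $0$ if there is no largest one.

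\begin{claim}
For $A\in\cK$, the set $E=\{m\in\dom f_A\mid f(m)\neq f_A(m)\}$ belongs to $\cJ$.
\end{claim}

\begin{proof}
For each $m\in E$ there is $n(m)\geq f_A(m)$ with $y(m,n(m))\neq y_A(m,n(m))$. The map $m\mapsto n(m)$ is finite-to-one. If $E\notin\cJ$, we can therefore find $\delta>0$, disjoint finite intervals $S_i$, and sets $s_i\subseteq E\cap S_i$, such that $\chi(s_i)>\delta$ and $n[s_i]\subseteq S_i$. Passing to a subsequence, we may assume that $B=A\cup\bigcup_iS_i$ is in $\cK$. For $m\in E\setminus E_{A,B}$ we have $f_B(m)=f_A(m)$. Hence
\[
\chi(s_i)\leq\rho^B_{S_i}(y,y_B)+\chi(E_{A,B}\cap S_i).
\]
The right-hand side tends to $0$, as we see by taking a partition that has the $S_i$ as blocks. This is a contradiction.
\end{proof}

Thus $\alpha([S])\leq[f^{-1}[S]]$ for all $S\in\cK$. Since $\cK$ is rich, every $\cI$-positive set has an $\cI$-positive subset in $\cK$. So every $[S]$ is the supremum of the classes of the subsets of $S$ that lie in $\cK$. As $\alpha$ preserves suprema, $\alpha([S])\leq[f^{-1}[S]]$ holds for all $S$. Applying this to $\N\setminus S$ gives equality.

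In the same way, $\alpha^{-1}$ is induced by some $f'\colon\N\to\N$. Then $f\circ f'$ induces the identity on $\cP(\N)/\cI$. By Kat\v etov's lemma, $A=\{n\mid f(f'(n))=n\}$ has complement in $\cI$. Similarly, $B=\{m\mid f'(f(m))=m\}$ has complement in $\cJ$. Finally, $f\rs B$ is a bijection onto $A$.
\end{proof}

\section{Proof of Theorem~\ref{T.main}}\label{S.proof}

Let $f\colon B\to A$ be given by Proposition~\ref{P.alpha} for the isomorphism $\alpha$ associated with $\Phi$. Put $N'_n=N_{f^{-1}(n)}$ for $n\in A$, and $N'_n=M_n$ otherwise. Re-indexing identifies $\prod_nN_n/\cJ$ with $\prod_nN'_n/\cI$ and makes $\Phi$ coordinate-fixing. So it suffices to treat coordinate-fixing maps.

Throughout this section we assume $\OCAT$, and $\Phi\colon\prod_nM_n/\cI\to\prod_nN_n/\cI$ is a coordinate-fixing function with lifting $\Phi_*$, where $\cI=\Exh(\varphi)$. We may assume $N_n\subseteq\N$. In \S\ref{SS.general}, the submeasure $\varphi$ is arbitrary and the $M_n,N_n$ are merely countable sets.

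\subsection{Arbitrary analytic P-ideals}\label{SS.general}

\begin{lemma}\label{L.blocks}
For each partition $P$ there are $F_I\colon M_I\to N_I$, for $I\in P$, such that
\[
\lim_{I\in P}\varphi[\Phi_*(a)\rs I\neq F_I(a\rs I)]=0\ \text{ for all }a,\qquad\text{and}\qquad\lim_{I\in P}\df_\varphi(F_I)=0.
\]
\end{lemma}

\begin{proof}
Write $P=(I_k)$. Apply Lemma~\ref{L.U1} with $X_k=M_{I_k}$, $Y_k=N_{I_k}$, $d_k(v,v')=\varphi[v\neq v']$, and $\cS$ the family of all partial selectors. To define $G(a)$, extend $a$ to an element of $M_\N$ and apply $\Phi_*$. The hypothesis holds because $\Phi$ is coordinate-fixing. This gives the first limit. For the second, choose $a,b\in M_\N$ whose restrictions to each block $I$ attain $\df_\varphi(F_I)$, and use the first limit together with $\Diff_{\Phi_*}(a,b)\in\cI$.
\end{proof}

\begin{lemma}\label{L.glue}
Suppose that for each partition $P$, with $F_I$ as in Lemma~\ref{L.blocks}, there are product maps $h_I$ such that $\lim_{I\in P}\dist_\varphi(F_I,h_I)=0$. Then $\Phi$ is of product form.
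\end{lemma}

\begin{proof}
The maps $h_I$, for $I\in P$, combine to a product map $h^P$ satisfying
\begin{equation}\label{eq.hP}
\lim_{I\in P}\varphi(I\cap[\Phi_*(a)\neq h^P(a)])=0\quad\text{for all }a.
\end{equation}
Let $D=\{(n,u)\mid u\in M_n\}$ and $\supp(n,u)=\{n\}$. Let $\psi$ be $\varphi$ of the projection to the first coordinate, and let $y^P(n,u)=h^P_n(u)$. Then
\[
\rho_S(y^P,y^Q)=\varphi\{n\in S\mid h^P_n\neq h^Q_n\}.
\]
Given $P$ and $Q$, choose $a$ with $h_n^P(a_n)\neq h^Q_n(a_n)$ whenever $h_n^P\neq h_n^Q$. Applying \eqref{eq.hP} to this $a$ verifies the hypothesis of Lemma~\ref{L.U2}. Let $y$ be given by that lemma, and put $h_n(u)=y(n,u)$, replacing any value outside $N_n$ by one in $N_n$. Then \eqref{eq.hP} holds with $h$ in place of $h^P$, for every $P$. By \eqref{eq.blocks}, $h$ lifts $\Phi$.
\end{proof}

\begin{proposition}\label{P.general}
The graph of $\Phi$ is Borel. If $\varphi$ is Ulam-stable, then $\Phi$ is of product form.
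\end{proposition}

\begin{proof}
The second assertion follows from Lemmas~\ref{L.compact}, \ref{L.blocks} and~\ref{L.glue}.

For the first, let $D$ consist of the pairs $(n,\sigma)$ such that $\sigma\in M_S$ for some finite interval $S\ni n$. Put $\supp(n,\sigma)=S$ and $\psi(E)=\sup_\sigma\varphi\{n\mid(n,\sigma)\in E\}$. If $S$ lies in a block $I$ of $P$, let $y^P(n,\sigma)=F_I(\hat\sigma)_n$, where $\hat\sigma\in M_I$ is any extension of $\sigma$. Otherwise let $y^P(n,\sigma)=0$. By Lemma~\ref{L.blocks}, for every $a$,
\begin{equation}\label{eq.local}
\varphi\{n\in S\mid y^P(n,a\rs S)\neq\Phi_*(a)_n\}\to0
\end{equation}
as $\min S\to\infty$ through intervals that lie in blocks of $P$.

If the hypothesis of Lemma~\ref{L.U2} failed for $P$ and $Q$, the witnesses $\sigma$ in different blocks of $P\wedge Q$ would have a common extension $a$, contradicting \eqref{eq.local}. So the lemma provides $y$. Any sequence of disjoint finite intervals consists of blocks of some partition. Hence \eqref{eq.local} holds for $y$ as $\min S\to\infty$ through all finite intervals. It follows that $\Phi(a)=b$ if and only if $\varphi\{n\in S\mid y(n,a\rs S)\neq b_n\}\to0$ as $\min S\to\infty$. This is a Borel condition.
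\end{proof}

This proves part \eqref{M2} of Theorem~\ref{T.main}. Part \eqref{M3} follows by applying Lemma~\ref{L.iso}, with $\cZ=\cI$, to each finite sublanguage.

\subsection{Nonpathological ideals}
Parts \eqref{M1} and \eqref{M4} do not mention $\varphi$, so we may choose $\varphi$ nonpathological. Assume that $\Phi$ is an isomorphism in a finite language.

Fix a partition $P=(I_k)$. Let $F_k=F_{I_k}$ be as in Lemma~\ref{L.blocks}, and let $\delta_k=\df_\varphi(F_k)$. For each measure $\mu\leq\varphi$ on $I_k$, Theorem~\ref{T.agree} gives a product map $h^\mu\colon M_{I_k}\to N_{I_k}$ with $\dist_\mu(F_k,h^\mu)\leq C\delta_k$. Put
\[
\eta_k=\sup_\mu\,\mu\{n\in I_k\mid h^\mu_n\text{ is not an isomorphism}\}.
\]

\begin{lemma}\label{L.eta}
$\lim_k\eta_k=0$.
\end{lemma}

\begin{proof}
Choose measures $\mu_k\leq\varphi$ on $I_k$ at which the quantity above is at least $\eta_k/2$. The ideal $\cZ=\{A\mid\lim_k\mu_k(A\cap I_k)=0\}$ includes $\cI$. The maps $h^{\mu_k}$ combine to a product map $h$ with $[\Phi_*(a)\neq h(a)]\in\cZ$ for all $a$. Apply Lemma~\ref{L.iso}.
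\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}\eqref{M1}]
Let $E=\{n\mid M_n\not\cong N_n\}$. Every measure $\mu\leq\varphi$ on $I_k$ satisfies $\mu(E\cap I_k)\leq\eta_k$, and so $\varphi(E\cap I_k)\leq\eta_k$. Since $P$ was arbitrary, Lemma~\ref{L.eta} and \eqref{eq.blocks} give $E\in\cI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}\eqref{M4}]
For each $s\subseteq I_k$ choose a measure $\mu_s\leq\varphi$ on $I_k$ with $\mu_s(s)\geq\varphi(s)/2$. For $n\in I_k$, let $\mathcal H_n$ be the finite set of those maps $h^{\mu_s}_n$ that are isomorphisms. As $M_n$ has generic points, there is $p_n\in M_n$ moved by $g^{-1}g'$ for all distinct $g,g'\in\mathcal H_n$. Thus the members of $\mathcal H_n$ take distinct values at $p_n$. Put $p=(p_n)_{n\in I_k}$. Let $h_n$ be the member of $\mathcal H_n$ with $h_n(p_n)=F_k(p)_n$ if there is one, and let $h_n$ be arbitrary otherwise.

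For every $s$, we have $h_n=h_n^{\mu_s}$ unless $h_n^{\mu_s}$ is not an isomorphism or $h_n^{\mu_s}(p_n)\neq F_k(p)_n$. These exceptions have $\mu_s$-measure at most $\eta_k+C\delta_k$. Given $a\in M_{I_k}$, take $s=[F_k(a)\neq h(a)]$. Then
\[
\varphi(s)\leq2\mu_s(s)\leq2(\eta_k+2C\delta_k).
\]
The bound is independent of $a$ and tends to $0$. By Lemma~\ref{L.glue}, $\Phi$ is of product form, and by Lemma~\ref{L.iso} it is trivial.
\end{proof}

\section{Applications}\label{S.app}

\subsection{Rigidity}
A graph is \emph{sufficiently random} if it has at least three vertices and, for all distinct vertices $u,v,w$, some vertex other than $u$ is adjacent to $v$ and $w$ but not to $u$. By \cite[\S2]{DFV}, if $\cP(\N)/\cI$ and $\cP(\N)/\cJ$ are atomless, then every isomorphism between reduced products of fields modulo $\cI$ and $\cJ$ is coordinate-respecting. The same holds for linear orders, for rooted trees, and for sufficiently random graphs. Quotients by analytic P-ideals are atomless, as one sees by splitting the sequence $(s_i)$ preceding \eqref{eq.blocks} in two.

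\begin{proof}[Proof of Theorems~\ref{T.class} and~\ref{T.triv}]
Theorem~\ref{T.class} now follows from Theorem~\ref{T.main}\eqref{M1}. The first part of Theorem~\ref{T.triv} follows from Theorem~\ref{T.main}\eqref{M3} and Corollary~\ref{C.stable}. For the second part, by Theorem~\ref{T.main}\eqref{M4} it suffices to show that fields and the Rado graph have generic points.

Suppose that a field $K$ is the union of finitely many proper subfields. By Neumann's lemma \cite{Ne}, one of them has finite index in $(K,+)$, and this forces $K$ to be finite. But then a generator of $K^\times$ lies in no proper subfield, a contradiction. In particular, $K$ is not covered by the fixed fields of finitely many nonidentity automorphisms.

If an automorphism $g$ of the Rado graph moves $u$, then it moves every vertex adjacent to $u$ and not to $g(u)$. In particular, it moves infinitely many vertices. Given nonidentity automorphisms $g_1,\dots,g_r$, we can therefore choose $u_i$ so that the $2r$ vertices $u_i,g_i(u_i)$ are distinct. A vertex adjacent to every $u_i$ and to no $g_i(u_i)$ is moved by all the $g_i$.
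\end{proof}

\subsection{Failure of rigidity in $\ZFC$}
In the next example, $F$ is close to a product map with respect to each of many measures, but no product map serves for all of them. The use of many scales was suggested by Ribe's quasi-linear map on $\ell_1$ \cite{Ri}.

\begin{proposition}\label{P.unstable}
For each $r\geq2$ there are a finite set $X$, a maximum $\varphi$ of finitely many probability measures on $X$, finite sets $M_n$, and $F\colon M_X\to\{0,1\}^X$, such that $\df_\varphi(F)\leq6/r$ and $\dist_\varphi(F,h)\geq1-4/r$ for every product map $h$.
\end{proposition}

\begin{proof}
Let $d_j=r^{3j}$ for $1\leq j\leq r$, and let $\Omega$ be a finite set with $|\Omega|\geq d_r$. Let $X_j$ be the set of $d_j$-element subsets of $\Omega$, and let $X=\bigcup_jX_j$. For $n\in X$ put $M_n=n$, so that the elements of $M_X$ are choice functions. For $i\in\Omega$, let $\mu_{i,j}$ be the uniform probability measure on $\{n\in X_j\mid i\in n\}$. Put
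\[
\mu_i=\frac1r\sum_{j=1}^r\mu_{i,j},\qquad\varphi=\max_i\mu_i.
\]
For every $a\in M_X$ and every $j$,
\begin{equation}\label{eq.count}
\sum_{i\in\Omega}\mu_{i,j}\{n\mid a_n=i\}=\binom{|\Omega|}{d_j}\Big/\binom{|\Omega|-1}{d_j-1}=\frac{|\Omega|}{d_j}.
\end{equation}

Fix $a$. Let $\lambda(i)$ be the largest $j$ with $\mu_{i,j}\{n\mid a_n=i\}>1/r$, or $0$ if there is none. Put $B_j=\{i\mid\lambda(i)>j\}$. Then $B_r=\emptyset$, and for $j<r$ equation \eqref{eq.count} gives
\[
|B_j|\leq\sum_{j'>j}\frac{r|\Omega|}{d_{j'}}\leq\frac{r^2|\Omega|}{d_{j+1}}=\frac{|\Omega|}{rd_j}.
\]
For $n\in X_j$, define $F(a)_n=1$ if $a_n\in B_j$, and $F(a)_n=0$ otherwise.

Let $h^i$ be the product map with $h^i_n(u)=1$ exactly when $u=i$. We claim that
\begin{equation}\label{eq.hi}
\dist_{\mu_i}(F,h^i)\leq3/r\quad\text{for all }i\in\Omega.
\end{equation}
There are two kinds of disagreement. First, suppose that $n\in X_j$, $a_n=i$ and $F(a)_n=0$. Then $j\geq\lambda(i)$. The scale $j=\lambda(i)$ contributes at most $1/r$ to the $\mu_i$-measure, and each larger scale contributes at most $1/r^2$. Second, suppose that $n\in X_j$, $a_n\neq i$ and $F(a)_n=1$. Then $n\setminus\{i\}$ meets $B_j$. The $\mu_{i,j}$-probability of this is at most
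\[
|B_j|\,\frac{d_j-1}{|\Omega|-1}\leq|B_j|\,\frac{d_j}{|\Omega|}\leq\frac1r.
\]
This proves \eqref{eq.hi}. Since $\Diff_F(a,b)\subseteq[F(a)\neq h^i(a)]\cup[F(b)\neq h^i(b)]$ for every $i$, we get $\df_\varphi(F)\leq6/r$.

Now let $h$ be any product map. For each $n$, at most one $i\in n$ satisfies $h_n=h^i_n$. Apply \eqref{eq.count} to a choice function that picks this $i$ whenever it exists. We get $\sum_i\mu_i\{n\mid h_n=h_n^i\}\leq|\Omega|/r$, so $\mu_i\{n\mid h_n\neq h^i_n\}\geq1-1/r$ for some $i$. Choose $b$ with $h_n(b_n)\neq h_n^i(b_n)$ whenever $h_n\neq h^i_n$. By \eqref{eq.hi}, $\mu_i[F(b)\neq h(b)]\geq1-4/r$.
\end{proof}

The next proposition contains the converse part of Theorem~\ref{T.main}.

\begin{proposition}\label{P.converse}
Suppose that $\varphi$ is not Ulam-stable, and let $\cI=\Exh(\varphi)$. Then $(\Q,\leq)^\N/\cI$ has a coordinate-fixing automorphism that is not of twisted product form. So does some reduced product of finite trees modulo $\cI$.
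\end{proposition}

\begin{proof}
There are $\eps>0$, finite sets $X_0<X_1<\cdots$, finite sets $M_n$ and $N_n=\{0,\dots,q_n-1\}$, and maps $F_k\colon M_{X_k}\to N_{X_k}$ with $\df_\varphi(F_k)\leq2^{-k}$, each at distance greater than $\eps$ from every product map. Let $M_n$ and $N_n$ be singletons for the remaining $n$, and combine the $F_k$ into $F\colon M_\N\to N_\N$. Then $\Diff_F(a,b)\in\cI$ for all $a,b$, since $\sum_k2^{-k}<\infty$. For each product map $h$, choosing a witness on every $X_k$ gives an $a$ with $[F(a)\neq h(a)]\notin\cI$.

Order each $M_n$ linearly. The lexicographic product $M_n\times\Q$ is isomorphic to $\Q$. On $\prod_n(M_n\times\Q)$ define
\[
\Psi(a,q)=(a,q+F(a)).
\]
This is a bijection, and its inverse subtracts $F(a)$. If $(a_n,q_n)\leq(b_n,q'_n)$ and $n\notin\Diff_F(a,b)$, then the images under $\Psi^{\pm1}$ satisfy the same inequality at $n$. The same is true for equality. So $\Psi$ induces a coordinate-fixing automorphism modulo $\cI$. It is not of product form, since otherwise evaluation at $q=0$ would give a product map that agrees with $F$ modulo $\cI$.

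For trees, let $T_n$ consist of a root, a successor $u$ of the root for each $u\in M_n$, and leaves $(u,v)$, for $v\in N_n$, above $u$. For $x\in\prod_nT_n$, let $a^x_n$ be the element of $M_n$ that is $\leq x_n$, or a fixed element of $M_n$ if $x_n$ is the root. Define
\[
\Psi(x)_n=\begin{cases}(u,\ v+F(a^x)_n\bmod q_n)&\text{if }x_n\text{ is the leaf }(u,v),\\ x_n&\text{otherwise.}\end{cases}
\]
Since $a^{\Psi(x)}=a^x$, this is a bijection. Both $\Psi$ and $\Psi^{-1}$ preserve the relations $x_n\leq x'_n$ and $x_n=x'_n$ at every $n\notin\Diff_F(a^x,a^{x'})$. As before, $\Psi$ induces a coordinate-fixing automorphism that is not of product form.

Finally, suppose that one of these automorphisms is lifted by $x\mapsto(h_n(x_{f(n)}))_n$, and let $S$ satisfy $f[S]\cap S=\emptyset$. Given $x,x'$, let $x''$ agree with $x$ on $S$ and with $x'$ off $S$. Then $\Psi(x)=_S\Psi(x'')=_S\Psi(x')$. Since $\Psi$ is onto, it follows that $S\in\cI$. By Kat\v etov's lemma, $f$ is the identity outside a set in $\cI$. So the automorphism is of product form, a contradiction.
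\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.counter}]
Place the sets $X$ of Proposition~\ref{P.unstable}, for $r\geq8$, on consecutive intervals of $\N$, and let $\varphi$ be the supremum of all the measures involved. Then $\varphi$ is nonpathological and is not Ulam-stable. Apply Proposition~\ref{P.converse} to $\cI=\Exh(\varphi)$.
\end{proof}

\section{Concluding remarks}

Under $\OCAT$, Propositions~\ref{P.general} and~\ref{P.converse} show that for \emph{every} analytic P-ideal $\Exh(\varphi)$, all coordinate-fixing maps between reduced products of countable sets are of product form if and only if $\varphi$ is Ulam-stable. This criterion is finitary, but it is not a structural description. Corollary~\ref{C.stable} and Proposition~\ref{P.unstable} suggest that for nonpathological $\varphi$ the answer depends on how the measures below $\varphi$ overlap.

We do not know whether, modulo a pathological analytic P-ideal, there can be a coordinate-fixing isomorphism between reduced products such that $M_n\not\cong N_n$ for all $n$. Nor have we treated ideals that are not P-ideals. Lemma~\ref{L.U1} and Theorem~\ref{T.agree} involve no ideal other than $\Fin$, so they should remain useful there. Finally, we have made no attempt to optimize the constant in Theorem~\ref{T.agree}.

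\end{document}
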